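# Bayesian Multi-Agent Contract Design: How to Compute Menus by Adjusting Prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a principal who hires several agents, each with a private type, a hidden action, and an individually observed outcome. Castiglioni, Marchesi, and Gatti (2023) proved that private types cost almost nothing in approximability. An approximate oracle for maximizing reward minus action prices yields a dominant-strategy incentive compatible menu of randomized contracts with the same guarantee, up to an arbitrarily small additive loss. Their proof passes through several linear programs of exponential size and runs a modified ellipsoid method inside a binary search. We give a short proof of the full theorem. One price update is repeated a fixed number of times, and one telescoping sum analyzes it. The sum leaves a quadratic surplus, which pays for turning the averaged iterates into an exactly incentive compatible menu. We also construct the oracles for IR-supermodular and DR-submodular rewards directly, recovering the Bayesian and non-Bayesian algorithmic guarantees for both classes.

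## 1 Introduction

In a *hidden-action principal-agent problem*, a principal pays for results because effort cannot be observed. Castiglioni et al. [2023], henceforth CMG, introduced a version with many agents and *individual outcomes*. Think of a manufacturer with several suppliers. Each delivery can be inspected and paid for separately, but the value of the product depends on all of them together. In the *Bayesian* version, each supplier also has private information about its costs and capabilities.

The principal then faces two tasks. The first is to make every agent report truthfully and follow recommendations, which depends only on the *marginal* distribution of that agent's contract. The second is to obtain a large reward, which depends on the *joint* distribution of the actions. The most general algorithmic theorem of CMG, their Theorem 8, solves the whole problem given an approximate oracle for the second task.

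In this paper, we prove that theorem by handling the two tasks separately and coordinating them through prices.

### 1.1 Original Contributions

After describing the model in Section 2, we establish the theorem in Section 3. The argument has three steps.

1. The marginals of incentive compatible menus lie in a polyhedron with a description of polynomial size (Lemma 1).
2. *Any* point of this polyhedron can be combined with *any* joint distributions of actions to give an exactly incentive compatible menu. The loss is essentially the $\ell_1$ distance between their marginals (Lemma 2).
3. Moving prices in the direction of the disagreement between the marginals attains the target value *plus* a large multiple of the squared disagreement. This covers the loss in the second step (Theorem 1).

The original proof uses a small-support lemma, a bound on payments, six linear programs (LPs), strong duality, and a binary search over ellipsoid runs with approximate separation. Most of this serves to enforce equality between the two sets of marginals. The second step above lets us leave that equality unenforced during the optimization. As a result, the only outside fact in our proof of the theorem is that an explicitly given LP can be solved in polynomial time.

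The hypotheses and the guarantee are unchanged. For additive error $\rho$, the running time is polynomial in the instance size and $1/\rho$, as in the statement of CMG. The number of oracle calls does grow as $1/\rho^2$, while an ellipsoid method needs a number polynomial in $\log(1/\rho)$.

In Sections 4 and 5, we build the oracles for the two reward classes. This gives Corollaries 3 and 4 of CMG, as well as their non-Bayesian Theorems 4 and 6. No result of CMG is used in our proofs. Their hardness results are separate statements, which we do not revisit.

### 1.2 Related Works

We review the closest works and indicate which ideas we take from them.

**Works on Menus of Randomized Contracts.** Castiglioni et al. [2022] introduced these menus for one agent, and Gan et al. [2022] simplified their computation. We borrow two devices used by Gan et al. and by CMG: multiplying payments by probabilities to linearize the incentive constraints, and perturbing a solution so that one can divide back. The completion of a partial distribution to prescribed marginals also appears in CMG. Later works treat other multi-agent models by linear programming, with explicitly listed action profiles [Cacciamani et al., 2024] or a constant number of agents [Bollini et al., 2026]. We know of no earlier proof of the theorem besides the original one.

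**Works on Price Updates.** The closest method is that of Bhalgat et al. [2013]. They use multiplicative weights to split auction design into an LP for incentives and one optimization problem per type profile, and we use the same kind of split. Their mechanisms are approximately Bayesian incentive compatible, and their running time is polynomial in a numerical bound on payments. Here incentives must be exact and payments may be exponentially large, which is what Lemma 2 handles. Our update is the dual subgradient method with averaging [Nedić and Ozdaglar, 2009], and its quadratic potential is the one used in drift-plus-penalty analysis [Neely, 2014].

**Works on Submodular Optimization.** Section 4 uses the classical link between increasing differences and supermodularity [Topkis, 1978]. Like CMG, it then invokes submodular function minimization. For diminishing returns, CMG invoke the algorithm of Sviridenko et al. [2017]. We give a direct argument instead, combining the time-dependent weights of Feldman [2018] with a round-robin greedy rule in the style of Golovin et al. [2014].

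## 2 The Bayesian Principal-Multi-Agent Problem

An instance $I$ has a set $N$ of $n$ agents and finite sets $\Theta$, $A$, and $\Omega$ of types, actions, and outcomes. When agent $i$ of type $\theta$ plays $a$, they pay a cost $c_{i,\theta,a}\in[0,1]$ and produce an outcome with distribution $F_{i,\theta,a}$, independently of the other agents. One action always has cost zero.

The type profile $\boldsymbol\theta\in\Theta^n$ is drawn from a possibly correlated distribution $\lambda$, whose support $S$ is listed in the input. Every tuple of outcomes gives the principal a reward in $[0,1]$. We write $R_{\boldsymbol\theta,\boldsymbol a}$ for the expected reward under types $\boldsymbol\theta$ and actions $\boldsymbol a$. Input numbers are rational, and $|I|$ is the encoding length of the instance.

### 2.1 Menus and Principal's Optimization Problem

A *payment scheme* is a vector $p\in\mathbb R_+^\Omega$. Its value to agent $i$ of type $\theta$ is
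$$u_{i,\theta}(p):=\max_{b\in A}\,\{F_{i,\theta,b}\cdot p-c_{i,\theta,b}\},$$
and the maximizing actions are *incentive compatible* (IC) under $p$. Let $A_{i,\theta}$ be the set of *inducible* actions, namely those that are IC under some scheme. An LP decides whether an action is inducible and, if so, finds an inducing scheme of least expected payment. We put $A^{\boldsymbol\theta}:=\prod_i A_{i,\theta_i}$.

A *menu of randomized contracts* $\Gamma$ assigns to each reported profile $\boldsymbol\theta\in\Theta^n$ a distribution $\gamma^{\boldsymbol\theta}$ over tuples $(p_i,a_i)_{i\in N}$. Here $p_i$ is a payment scheme, and the recommendation $a_i$ is IC for type $\theta_i$ under $p_i$. Call two profiles *$i$-neighbors* if they agree outside coordinate $i$; they may be equal. The menu is *dominant-strategy incentive compatible* (DSIC) if
$$\mathbb E_{\gamma^{\boldsymbol\theta}}[u_{i,\theta_i}(p_i)]\ \ge\ \mathbb E_{\gamma^{\boldsymbol\theta'}}[u_{i,\theta_i}(p_i)]\tag{1}$$
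for every $i$ and all $i$-neighbors $\boldsymbol\theta,\boldsymbol\theta'$. It is *DSIC on $S$* if this holds whenever both profiles lie in $S$.

Let $R_\Gamma$ and $P_\Gamma$ be the expected reward and total payment when agents are truthful and follow the recommendations. The principal seeks a DSIC menu with large utility $R_\Gamma-P_\Gamma$. The supremum, denoted by $\mathrm{OPT}$, need not be attained.

Our algorithm competes with all menus that are DSIC on $S$, a class containing every feasible solution of the principal's problem in CMG. We take payments to have finite expectations. This loses nothing: if $P_\Gamma<\infty$, every payment entering (1) on $S$ with a nonzero coefficient is integrable, and the others can be reset to zero.

### 2.2 On the Access to Principal's Rewards

The main theorem accesses rewards only through the following oracle, which is the one in Definition 9 of CMG.

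**Definition 1 ($\alpha$-oracle).** Let $\alpha\in(0,1]$. An *$\alpha$-oracle* receives $\boldsymbol\theta\in S$, prices $w_{i,a}$ of arbitrary sign, and $\epsilon>0$. It returns $\boldsymbol a\in A^{\boldsymbol\theta}$ with
$$\lambda_{\boldsymbol\theta}R_{\boldsymbol\theta,\boldsymbol a}-\sum_i w_{i,a_i}\ \ge\ \alpha\lambda_{\boldsymbol\theta}R_{\boldsymbol\theta,\boldsymbol a'}-\sum_i w_{i,a'_i}-\epsilon\qquad\forall\boldsymbol a'\in A^{\boldsymbol\theta}.\tag{2}$$
Its running time is polynomial in $|I|$, the length of the query, $\|w\|_\infty$, and $1/\epsilon$.

Sections 4 and 5 concern *succinct rewards*. There, $\Omega\subset\mathbb R_+^q$, and the reward is given by a non-decreasing function $g:\mathbb R_+^{nq}\to\mathbb R$ with values in $[0,1]$ on $\Omega^n$. Following CMG, we assume that each $R_{\boldsymbol\theta,\boldsymbol a}$ can be computed in polynomial time.

**Definition 2 (Diminishing and increasing returns).** The function $g$ is *DR-submodular* if $v\mapsto g(v+h)-g(v)$ is non-increasing for every $h\ge0$. It is *IR-supermodular* if all these maps are non-decreasing.

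## 3 Reducing Bayesian Problems to Oracle Calls

Section 3.1 describes incentives by a polyhedron, and Section 3.2 converts its points into menus. Section 3.3 gives the algorithm. The proofs are in Appendix A.

### 3.1 A Linear Description of Incentives

Let $J:=\{(i,\boldsymbol\theta,a): i\in N,\ \boldsymbol\theta\in S,\ a\in A_{i,\theta_i}\}$ and $D:=|J|\le n|S||A|$. We summarize a menu $\Gamma$ by the point $z^\Gamma=(x^\Gamma,y^\Gamma)$, where
$$x^\Gamma_{i,\boldsymbol\theta,a}:=\Pr_{\gamma^{\boldsymbol\theta}}[a_i=a],\qquad y^\Gamma_{i,\boldsymbol\theta,a}:=\mathbb E_{\gamma^{\boldsymbol\theta}}\big[\mathbf 1\{a_i=a\}\,p_i\big].$$

**Definition 3 (Incentive polyhedron).** The set $Q$ consists of the points $z=(x,y)\in\mathbb R_+^J\times(\mathbb R_+^\Omega)^J$ such that $\sum_a x_{i,\boldsymbol\theta,a}=1$ and
$$\sum_{a\in A_{i,\theta_i}}\big(F_{i,\theta_i,a}\cdot y_{i,\boldsymbol\theta,a}-c_{i,\theta_i,a}\,x_{i,\boldsymbol\theta,a}\big)\ \ge\sum_{a\in A_{i,\theta'_i}}\max_{b\in A}\big\{F_{i,\theta_i,b}\cdot y_{i,\boldsymbol\theta',a}-c_{i,\theta_i,b}\,x_{i,\boldsymbol\theta',a}\big\}\tag{3}$$
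for every $i$ and all $i$-neighbors $\boldsymbol\theta,\boldsymbol\theta'\in S$. The *payment* of $z$ is
$$P(z):=\sum_{(i,\boldsymbol\theta,a)\in J}\lambda_{\boldsymbol\theta}\,F_{i,\theta_i,a}\cdot y_{i,\boldsymbol\theta,a}\ \ge 0.$$

**Lemma 1.** *If $\Gamma$ is DSIC on $S$, then $z^\Gamma\in Q$ and $P(z^\Gamma)=P_\Gamma$. Moreover, $Q$ is convex, and for any $w\in\mathbb Q^J$ a maximizer of $w\cdot x-P(z)$ over $Q$ can be found in polynomial time, with encoding length polynomial in $|I|$ alone.*

### 3.2 Recovering a Menu from Mismatched Marginals

A *plan* $\pi$ selects an action profile $\pi_{\boldsymbol\theta}\in A^{\boldsymbol\theta}$ for each $\boldsymbol\theta\in S$, without regard to incentives. Its reward is $R(\pi):=\sum_{\boldsymbol\theta\in S}\lambda_{\boldsymbol\theta}R_{\boldsymbol\theta,\pi_{\boldsymbol\theta}}$. Its incidence vector $\chi(\pi)\in\{0,1\}^J$ has a one at $(i,\boldsymbol\theta,a)$ exactly when $\pi_{\boldsymbol\theta}$ assigns $a$ to agent $i$.

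**Lemma 2.** *Given $z=(x,y)\in Q$, plans $\pi^1,\dots,\pi^T$, and $\delta\in(0,1]$, one can construct in polynomial time a DSIC menu with principal's utility at least*
$$\frac1T\sum_{t=1}^T R(\pi^t)-P(z)-\|d-x\|_1-\delta,\qquad\text{where } d:=\frac1T\sum_{t=1}^T\chi(\pi^t).$$

The menu is listed explicitly on $S$ and is given by a polynomial-time rule elsewhere. Intuitively, we draw a random plan and edit it until its marginals are $x$. Incentives and payments are then those of $z$. The edits affect only the reward, which lies in $[0,1]$ however large the payments are.

### 3.3 Approximation Algorithm

At given prices, the oracle demands a plan and the LP of Lemma 1 supplies action probabilities. The algorithm raises a price when demand exceeds supply and lowers it in the opposite case.

> **Algorithm 1.** *Input:* an instance, an $\alpha$-oracle, and $\rho\in(0,1]$.
>
> 1. Set $M:=\lceil 3D/\rho\rceil$, $T:=M^2$, and $w^1:=0\in\mathbb R^J$.
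> 2. For $t=1,\dots,T$:
>    - for each $\boldsymbol\theta\in S$, get $\pi^t_{\boldsymbol\theta}$ from the oracle, with prices $(w^t_{i,\boldsymbol\theta,a})_{i,a}$ and $\epsilon=1/M$;
>    - find $z^t=(x^t,y^t)$ maximizing $w^t\cdot x-P(z)$ over $Q$;
>    - set $w^{t+1}:=w^t+\big(\chi(\pi^t)-x^t\big)/M$.
> 3. Return the menu of Lemma 2 for $\bar z:=\frac1T\sum_t z^t$, the plans $\pi^1,\dots,\pi^T$, and $\delta=\rho/3$.

**Theorem 1 (Theorem 8 of CMG).** *Given an $\alpha$-oracle, any Bayesian principal-multi-agent instance $I$, and any $\rho>0$, one can compute a DSIC menu with principal's utility at least*
$$\alpha R_\Gamma-P_\Gamma-\rho$$
*for every menu $\Gamma$ that is DSIC on $S$. The running time is polynomial in $|I|$ and $1/\rho$.*

## 4 Problems with IR-supermodular Rewards

For increasing returns, the oracle can be made exact under the following condition of CMG.

**Definition 4 (FOSD).** An instance satisfies *first-order stochastic dominance* if, for each agent $i$ and type $\theta$, the actions can be ordered by non-decreasing cost so that $F_{i,\theta,b}(\Omega')\le F_{i,\theta,a}(\Omega')$ whenever $a$ precedes $b$ and $\Omega'$ is a down-closed subset of $\Omega$.

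Applying this condition once to each of two agents shows that their actions are complements. The oracle's objective is therefore supermodular, which gives the following results (see Appendix B).

**Lemma 3.** *For IR-supermodular rewards under FOSD, a profile satisfying (2) with $\alpha=1$ and $\epsilon=0$ can be found in time polynomial in $|I|$ and the encoding length of $w$.*

**Corollary 1.** *For IR-supermodular rewards under FOSD, a DSIC menu with utility at least $\mathrm{OPT}-\rho$ can be computed in time polynomial in $|I|$ and $1/\rho$. If $|\Theta|=1$, an optimal deterministic contract can be computed in polynomial time.*

## 5 Problems with DR-submodular Rewards

For diminishing returns, we assume that $g(0)\ge0$ and that $g$ can be evaluated on tuples whose entries are sums of outcomes. Both conventions are those of Section 5 of CMG, where $0$ is an outcome and the algorithm queries such sums.

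The oracle builds one lottery per agent by adding small amounts of probability greedily, and then samples from these lotteries (see Appendix C).

**Lemma 4.** *For DR-submodular rewards and any $\zeta\in(0,1)$, there is a randomized $(1-1/e)$-oracle that fails with probability at most $\zeta$. Its running time is also polynomial in $\log(1/\zeta)$.*

**Corollary 2.** *For DR-submodular rewards, one can compute a DSIC menu that, with probability at least $1-\zeta$, has utility at least $(1-1/e)R_\Gamma-P_\Gamma-\rho$ for every $\Gamma$ that is DSIC on $S$. The running time is polynomial in $|I|$, $1/\rho$, and $\log(1/\zeta)$. If $|\Theta|=1$, the output can be taken to be a deterministic contract.*

## A Proofs Omitted from Section 3

**Proof of Lemma 1.** At $z^\Gamma$, the left side of (3) equals the left side of (1), because recommendations are IC. The term indexed by $a$ on the right side of (3) is at most $\mathbb E_{\gamma^{\boldsymbol\theta'}}[\mathbf 1\{a_i=a\}\,u_{i,\theta_i}(p_i)]$. Summing over $a$ shows that (1) implies (3). The other constraints and the identity $P(z^\Gamma)=P_\Gamma$ hold by definition. In particular, a menu that never pays shows that $Q\neq\varnothing$.

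Replace each maximum in (3) by a variable that is at least each of its arguments. This exhibits $Q$ as the projection of a polyhedron of polynomial size, in which all variables are bounded below. The objective is at most $\|w\|_1$. Hence linear programming finds an optimal vertex, whose encoding length is polynomial in that of the constraints. ∎

**Proof of Lemma 2.**

*Making $x$ positive.* Consider the following menu. For each agent $i$, draw a uniformly random pair $(\theta,a)$ with $a\in A_{i,\theta}$, and offer a fixed scheme inducing $a$ for type $\theta$. Recommend $a$ if the agent reported $\theta$, and otherwise any action that is IC for the reported type. Payments ignore the reports, so this menu is DSIC. Its summary $z^\circ\in Q$ can be computed agent by agent, and every coordinate of $x^\circ$ is positive.

Replace $z$ by $(1-\sigma)z+\sigma z^\circ\in Q$, where $\sigma:=\delta/(P(z^\circ)+D)$. This raises $P(z)+\|d-x\|_1$ by at most $\sigma(P(z^\circ)+D)=\delta$. It thus suffices to prove the bound without the term $\delta$ when $x$ is positive.

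*Choosing the recommendations.* Fix $\boldsymbol\theta\in S$, and place mass $1/T$ on $\pi^t_{\boldsymbol\theta}$ for each $t$. Go through the pairs $(i,a)$. Whenever the profiles with $a_i=a$ carry more mass than $x_{i,\boldsymbol\theta,a}$, delete the excess from them, in any order. The total mass deleted is at most $\sum_{i,a}|d_{i,\boldsymbol\theta,a}-x_{i,\boldsymbol\theta,a}|$.

Now no marginal exceeds its target, and each agent's deficits sum to the missing mass. While mass is missing, choose for each agent an action with positive deficit, and add to the resulting profile the smallest of these deficits. Each step eliminates a deficit. After at most $n|A|$ steps, we have a distribution $\nu_{\boldsymbol\theta}$ with marginals exactly $x_{i,\boldsymbol\theta,a}$. Since rewards lie in $[0,1]$ and $\lambda_{\boldsymbol\theta}\le1$,
$$\sum_{\boldsymbol\theta\in S}\lambda_{\boldsymbol\theta}\,\mathbb E_{\boldsymbol a\sim\nu_{\boldsymbol\theta}}[R_{\boldsymbol\theta,\boldsymbol a}]\ \ge\ \frac1T\sum_tR(\pi^t)-\|d-x\|_1.$$

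*Choosing the payments.* On report $\boldsymbol\theta\in S$, draw $\boldsymbol a\sim\nu_{\boldsymbol\theta}$, recommend $a_i$ to agent $i$, and offer $p_i:=y_{i,\boldsymbol\theta,a_i}/x_{i,\boldsymbol\theta,a_i}$. The expected total payment is $P(z)$, and (3) becomes
$$\mathbb E_{\gamma^{\boldsymbol\theta}}[F_{i,\theta_i,a_i}\cdot p_i-c_{i,\theta_i,a_i}]\ \ge\ \mathbb E_{\gamma^{\boldsymbol\theta'}}[u_{i,\theta_i}(p_i)].$$
The integrand on the left never exceeds $u_{i,\theta_i}(p_i)$. So the case $\boldsymbol\theta'=\boldsymbol\theta$ shows that all recommendations are IC, and the other cases give (1) on $S$.

*Reports outside $S$.* Fix the reports of the agents other than $i$. Let $\mathcal L$ be the set of distributions of $p_i$ at the profiles in $S$ that extend these reports. If there are none, let $\mathcal L$ contain only the zero scheme. When the full report is outside $S$, draw $p_i$ from the member of $\mathcal L$ that the reported type of $i$ values most, and recommend an IC action. Do this independently for each agent.

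Every report of agent $i$ now yields a member of $\mathcal L$. The truthful report yields a best one: by (1) if the resulting profile is in $S$, and by construction otherwise. Hence the menu is DSIC. ∎

**Proof of Theorem 1.** We may assume $\rho\le1$ and run Algorithm 1. Fix a menu $\Gamma$ that is DSIC on $S$. Write
$$V:=\alpha R_\Gamma-P_\Gamma,\qquad \Delta^t:=\chi(\pi^t)-x^t\in[-1,1]^J,\qquad\bar\Delta:=\frac1T\sum_t\Delta^t.$$

*One round.* Average (2) over the recommendations $\boldsymbol a'$ of $\gamma^{\boldsymbol\theta}$, and sum over $\boldsymbol\theta\in S$. As $|S|\le D$,
$$R(\pi^t)-w^t\cdot\chi(\pi^t)\ \ge\ \alpha R_\Gamma-w^t\cdot x^\Gamma-D/M.$$
By Lemma 1 and the choice of $z^t$,
$$w^t\cdot x^t-P(z^t)\ \ge\ w^t\cdot x^\Gamma-P_\Gamma.$$
Adding the two inequalities gives
$$R(\pi^t)-P(z^t)\ \ge\ V+w^t\cdot\Delta^t-D/M.\tag{4}$$

*Summing over rounds.* Squaring the update $w^{t+1}=w^t+\Delta^t/M$ and using $\|\Delta^t\|_2^2\le D$ gives
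$$w^t\cdot\Delta^t\ \ge\ \frac M2\big(\|w^{t+1}\|_2^2-\|w^t\|_2^2\big)-\frac D{2M}.$$
We have $w^1=0$ and, since $T=M^2$, also $w^{T+1}=M\bar\Delta$. Therefore
$$\frac1T\sum_tw^t\cdot\Delta^t\ \ge\ \frac M2\|\bar\Delta\|_2^2-\frac D{2M}\ \ge\ \|\bar\Delta\|_1-\frac DM,$$
where the last step applies $\frac M2s^2\ge|s|-\frac1{2M}$ to each coordinate. Averaging (4) now yields
$$\frac1T\sum_tR(\pi^t)-P(\bar z)-\|\bar\Delta\|_1\ \ge\ V-\frac{2D}M\ \ge\ V-\frac{2\rho}3.$$
Since $\bar z\in Q$ and $\bar\Delta=d-\bar x$, Lemma 2 shows that the returned menu is DSIC and has utility at least $V-\rho$.

*Running time.* There are $T=O(D^2/\rho^2)$ rounds, each with $|S|$ oracle calls and one LP. Throughout, $\|w^t\|_\infty\le T/M=M$. By Lemma 1, each $\Delta^t$ has encoding length polynomial in $|I|$. Thus the prices and $\bar z$ have encoding length polynomial in $|I|$ and $T$. ∎

## B Proofs Omitted from Section 4

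We use submodular function minimization over ring families [Schrijver, 2000], in the following form. Let $\varphi$ be a rational-valued function on the down-closed subsets of a given finite poset, satisfying $\varphi(X)+\varphi(Y)\le\varphi(X\cup Y)+\varphi(X\cap Y)$. Then a maximizer of $\varphi$ can be found in polynomial time from a value oracle.

**Proof of Lemma 3.** Fix $\boldsymbol\theta$ and drop it from the notation. Order each set $A_i$ of inducible actions as in Definition 4. Every non-decreasing $h:\Omega\to\mathbb R$ is a constant minus a non-negative combination of indicators of down-closed sets, namely its sublevel sets. Hence
$$(F_{i,b}-F_{i,a})\cdot h\ge0\qquad\text{whenever }a\le b.\tag{5}$$

Take agents $i\ne j$ and actions $a_i\le b_i$ and $a_j\le b_j$, and fix the outcomes of all other agents. For $\omega_j\le\omega_j'$, the difference $g(\omega_i,\omega'_j)-g(\omega_i,\omega_j)$ is non-decreasing in $\omega_i$. By (5) for agent $i$, the function
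$$h(\omega_j):=(F_{i,b_i}-F_{i,a_i})\cdot g(\,\cdot\,,\omega_j)$$
is non-decreasing. By (5) for agent $j$, we get $(F_{j,b_j}-F_{j,a_j})\cdot h\ge0$. Averaging over the other outcomes shows that the gain in $R$ from raising one agent's action is non-decreasing in every other agent's action.

Now take any two profiles $\boldsymbol a,\boldsymbol b$, and pass from $\min(\boldsymbol a,\boldsymbol b)$ to $\boldsymbol a$ by raising one coordinate at a time. The same raises lead from $\boldsymbol b$ to $\max(\boldsymbol a,\boldsymbol b)$, with all other coordinates at least as high. Thus
$$R_{\boldsymbol a}-R_{\min(\boldsymbol a,\boldsymbol b)}\ \le\ R_{\max(\boldsymbol a,\boldsymbol b)}-R_{\boldsymbol b}.$$
Scaling by $\lambda_{\boldsymbol\theta}$ and subtracting prices preserves this inequality.

Finally, identify $\boldsymbol a$ with $\{(i,b):\min A_i<b\le a_i\}$. These are exactly the down-closed subsets of a disjoint union of chains, and $\max$ and $\min$ become union and intersection. The result quoted above applies. ∎

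**Proof of Corollary 1.** The first claim follows from Theorem 1 and Lemma 3. If $|\Theta|=1$, let $w_{i,a}$ be the least expected payment that induces action $a$ for agent $i$. The best contract recommending $\boldsymbol a$ has utility $R_{\boldsymbol a}-\sum_iw_{i,a_i}$, and Lemma 3 maximizes this quantity. ∎

## C Proofs Omitted from Section 5

We use Hoeffding's inequality: the mean of $s$ independent samples from an interval of length $L$ differs from its expectation by more than $\eta$ with probability at most $2\exp(-2s\eta^2/L^2)$.

**Proof of Lemma 4.** Fix $\boldsymbol\theta$. For each pair $(i,a)$ with $a\in A_{i,\theta_i}$, let $V_{i,a}\in\mathbb R_+^{nq}$ have its $i$-th block drawn independently from $F_{i,\theta_i,a}$ and its other blocks zero. For a set $X$ of pairs, put
$$f(X):=\lambda_{\boldsymbol\theta}\,\mathbb E\,g\Big(\sum_{(i,a)\in X}V_{i,a}\Big),\qquad f(i,a\mid X):=f(X\cup\{(i,a)\})-f(X).$$
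For $v\ge0$, the increment $g(v+V_{i,a})-g(v)$ is non-increasing in $v$, and it lies between $0$ and $g(V_{i,a})-g(0)\le1$. Hence $f$ is monotone and submodular, and $f(\varnothing)\ge0$. Identify a profile with its set of pairs, so that $f(\boldsymbol a)=\lambda_{\boldsymbol\theta}R_{\boldsymbol\theta,\boldsymbol a}$, and write $w(\boldsymbol a):=\sum_iw_{i,a_i}$.

*Construction.* Set $K:=\lceil3/\epsilon\rceil$, $\kappa:=\epsilon/(3n)$, and $\beta_k:=(1+1/K)^{k-K-1}$. Maintain a list of pairs, initially empty. Let $X$ be the random set obtained by keeping each entry of the current list independently with probability $1/K$. In round $k=1,\dots,K$, for each agent $i$ in turn, append a pair $(i,a_i^k)$ whose action maximizes
$$\beta_k\,\mathbb E f(i,a\mid X)-w_{i,a}$$
to within $\kappa$. Since $\beta_k\le1$, it suffices to estimate each expectation to within $\kappa/2$. The sampled increments lie in $[0,1]$, so polynomially many samples make all estimates accurate with probability at least $1-\zeta/2$. Fix a list produced in this event.

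*Analysis.* Let $X_k$ be the random set after round $k$, with $X_0=\varnothing$, and let $G_k:=\mathbb Ef(X_k)$. Fix any profile $\boldsymbol a'\in A^{\boldsymbol\theta}$. Appending $(i,a)$ raises $\mathbb Ef(X)$ by exactly $\mathbb Ef(i,a\mid X)/K$. During round $k$ we have $X\subseteq X_k$, so comparing $a_i^k$ with $a_i'$ and summing over $i$ gives
$$\begin{aligned}K\beta_k(G_k-G_{k-1})-w(\boldsymbol a^k)&\ \ge\ \beta_k\sum_i\mathbb Ef(i,a_i'\mid X_k)-w(\boldsymbol a')-n\kappa\\&\ \ge\ \beta_k\big(f(\boldsymbol a')-G_k\big)-w(\boldsymbol a')-\epsilon/3.\end{aligned}$$
The last step uses submodularity and monotonicity. As $\beta_k/K=\beta_{k+1}-\beta_k$, this rearranges to
$$\beta_{k+1}G_k-\beta_kG_{k-1}-\frac{w(\boldsymbol a^k)}K\ \ge\ (\beta_{k+1}-\beta_k)f(\boldsymbol a')-\frac{w(\boldsymbol a')+\epsilon/3}K.$$
Sum over $k$, using $G_0\ge0$, $\beta_{K+1}=1$, $\beta_1\le(1+1/K)/e\le1/e+\epsilon/3$, and $0\le f(\boldsymbol a')\le1$. We obtain
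$$G_K-\frac1K\sum_kw(\boldsymbol a^k)\ \ge\ (1-1/e)f(\boldsymbol a')-w(\boldsymbol a')-2\epsilon/3.\tag{6}$$

*Rounding.* Independently for each $i$, let $b_i$ be a uniformly random entry of $a_i^1,\dots,a_i^K$. Then $\mathbb Ew(\boldsymbol b)=\frac1K\sum_kw(\boldsymbol a^k)$. Let $X^i$ consist of the pairs of agent $i$ in $X_K$. For any fixed set $Y$, submodularity gives
$$\mathbb Ef(Y\cup X^i)\ \le\ f(Y)+\frac1K\sum_kf(i,a_i^k\mid Y)\ =\ \mathbb Ef(Y\cup\{(i,b_i)\}).$$
The sets $X^i$ are independent, so replacing them one at a time shows that $\mathbb Ef(\boldsymbol b)\ge G_K$. Thus $\mathbb E[f(\boldsymbol b)-w(\boldsymbol b)]$ is at least the left side of (6).

The values of $f(\boldsymbol b)-w(\boldsymbol b)$ lie in an interval of length $1+2n\|w\|_\infty$. Draw polynomially many copies of $\boldsymbol b$ and return the best. Its value is at least the sample mean, which is within $\epsilon/3$ of the expectation with probability at least $1-\zeta/2$. Together with (6), this proves (2) with $\alpha=1-1/e$. ∎

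**Proof of Corollary 2.** Assume $\rho\le1$. Run Algorithm 1 with the oracle of Lemma 4, allowing each call to fail with probability $\zeta/(|S|T)$. A union bound and Theorem 1 give the utility guarantee. By Lemma 2, the output is DSIC even if a call fails.

If $|\Theta|=1$, take the least payments $w_{i,a}$ from the proof of Corollary 1. Call the oracle once, with prices $\min\{w_{i,a},3\}$ and $\epsilon=\rho$. The zero-cost actions have price zero, so a successful call returns a profile of value at least $-1$. This profile therefore uses no price equal to $3$, and its value is the utility of the cheapest contract inducing it. Capping the prices only raises the right side of (2), so averaging (2) over the recommendations of $\Gamma$ gives the claim. ∎
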